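# Direct limit properties of diffeomorphism groups and test function groups over arbitrary paracompact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glöckner proved that, for a σ-compact manifold $M$, the groups $\operatorname{Diff}_c(M)$ and $C^r_c(M,F)$ are the direct limits, as Lie groups and as topological groups, of their subgroups with prescribed compact support. We determine the direct limit properties of these groups for every paracompact $M$ and every $r$, in all four categories he considered. In particular, σ-compactness is necessary even in the category of Lie groups. We also show that the topological hypothesis in his general reduction theorem is automatic for unions of Banach–Lie groups, but cannot be removed in general.

## 1. Introduction

Lie groups and manifolds are real and modelled on Hausdorff locally convex spaces. Smoothness is meant in the sense of Bastiani. Let $G=\bigcup_\alpha G_\alpha$ be a Lie group which is a directed union of Lie groups, with smooth inclusion homomorphisms. We write $G=\varinjlim G_\alpha$ in a given category if every map (or homomorphism) on $G$ whose restrictions to all $G_\alpha$ are morphisms is itself a morphism.

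A *direct limit chart* is a chart $\kappa\colon U\to V\subseteq\mathfrak g$ of $G$, with $\kappa(1)=0$, which is an increasing union of charts $\kappa_\alpha\colon U_\alpha\to V_\alpha\subseteq \mathfrak g_\alpha$ of the $G_\alpha$. One also requires that $\mathfrak g=\varinjlim\mathfrak g_\alpha$ as a locally convex space.

Throughout, $M$ is a paracompact manifold and $F$ is a Lie group, both of finite positive dimension, and $r\in\mathbb N_0\cup\{\infty\}$. For $G=\operatorname{Diff}_c(M)$ or $G=C^r_c(M,F)$ and compact $K\subseteq M$, let $G_K$ be the subgroup of elements supported in $K$. The Lie group structures are those of [G1, G2].

### Previously known results

1. If $M$ is σ-compact, then $G=\varinjlim G_K$ as a Lie group and as a topological group [G1, Props. 5.4, 7.6]. If $M$ is also non-compact, this fails for topological spaces ([TSH], [Y], [G1, Rem. 7.5]). For $\operatorname{Diff}_c(M)$ and $C_c^\infty(M,F)$ there is then even a discontinuous map to a locally convex space which is smooth on each $G_K$ [G1, Props. 5.3, 7.3]. The manifold question for finite $r$ is Problem 17.1 of [G1]. The non-σ-compact case is Problem 17.13.

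2. The reduction theorem [G1, Thm. 2.6] says: if $G=\bigcup_{n\in\mathbb N}G_n$ has a direct limit chart *and is the direct limit as a topological group*, then it is the direct limit as a Lie group. For Banach–Lie groups $G_n$, the italicized hypothesis has been verified in special cases: compact bonding maps, unit groups and groups of germs [G1, §§9, 12, 13], and Dahmen's groups [D], whose exponential map is a chart [G3, §7].

3. For arbitrary directed unions with a direct limit chart, a homomorphism to a *regular* Lie group is smooth if it is smooth on each step [G2, Thm. A]. That paper restates as open whether $\operatorname{Diff}_c(M)$ and $C^r_c(M,F)$ are direct limits among all Lie groups when $M$ is not σ-compact.

4. Han and Saluta [HS] recently used Golod's nil algebras to construct non-regular Lie groups modelled on complete spaces. So completeness of the target does not reduce the problem to item 3.

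### New results

**Theorem A.** *Let $G=\operatorname{Diff}_c(M)$ or $G=C^r_c(M,F)$, and let $k\in\mathbb N_0\cup\{\infty\}$. Then:*

| In the category of | $G=\varinjlim G_K$ if and only if |
|---|---|
| Lie groups | $M$ is σ-compact |
| topological groups | $M$ is σ-compact |
| $C^k$-manifolds | $M$ is compact |
| topological spaces | $M$ is compact |

*If $M$ is not σ-compact, there is a discontinuous homomorphism from $G$ to a Lie group modelled on a complete space which is smooth on every $G_K$.*

This solves Problem 17.13, as restated in [G2], and Problem 17.1, for all finite-dimensional $F$. The main difficulty is to make the target of the homomorphism a Lie group.

**Theorem B.** *A weak direct product $\bigoplus_{i\in I}F_i$ of Lie groups of finite positive dimension is the direct limit of its finite subproducts as a Lie group if and only if $I$ is countable.*

The next two theorems concern the reduction theorem.

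**Theorem C.** *There is a Lie group $G=\bigcup_{m\in\mathbb N}G_m$, modelled on a complete space, with closed Lie subgroups $G_m$ and a global direct limit chart, which is the direct limit neither as a Lie group nor as a topological group.*

**Theorem D.** *Let $G=\bigcup_{n\in\mathbb N}G_n$ have a direct limit chart. If all $G_n$ are Banach–Lie groups, then $G=\varinjlim G_n$ as a topological group and as a Lie group. More generally, this holds if each $G_n$ is $C^0$-regular and has an identity neighbourhood $O_n$ such that $\operatorname{Ad}(O_n)$ is equicontinuous on $\mathfrak g_m$ for every $m>n$.*

Theorem C also shows that regularity of the target cannot be dropped from [G2, Thm. A], even for sequences. We do not decide whether a direct limit chart suffices when all $G_n$ are Fréchet–Lie groups.

**Method and credit.** Theorems A–C rest on one construction, Proposition 2.1. Several of its ingredients appear in [HS]: Golod's algebra, its uniform nilpotence, paths built from successive pulses and detected by their top-degree term, and a semidirect product with a translation action. We use them to build a cocycle on $G$ which has locally bounded degree on each step, but unbounded degree near the identity of $G$. The proof that the action is smooth follows the usual argument for smooth vectors, cf. [N].

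Fix a smooth function $\chi\colon\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$.

## 2. Discontinuous homomorphisms into Lie groups

Let $G$ be a Lie group with Lie algebra $\mathfrak g$. Let $h$ be a smooth function from $G$ to a finite-dimensional normed space. Put $(R_gh)(x)=h(xg)$, and let $L_\xi h$ be the derivative of $h$ along the left-invariant vector field of $\xi\in\mathfrak g$.

Suppose that for each $n\in\mathbb N$ we are given:

- a number $\mu_n\ge2$;
- seminorms $q_{n,1}\le q_{n,2}\le\cdots$ on $\mathfrak g$;
- a smooth function $\varphi_n\colon G\to\mathbb R$ with $\varphi_n(1)=0$.

For $s\ge0$ and $g\in G$ define
$$\|h\|_{n,s}=\sup\{|L_{\xi_1}\cdots L_{\xi_s}h(x)| : x\in G,\ q_{n,j}(\xi_j)\le1\text{ for }1\le j\le s\},$$
$$\ell(g)=\sup_{n\in\mathbb N,\,x\in G}|\varphi_n(xg)-\varphi_n(x)|.$$
The letter $C$ always denotes a constant independent of $n$.

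**Proposition 2.1.** *Assume the following.*

- **(H1)** *For each $j$ there are a continuous seminorm $p$ and a constant $C$ with $q_{n,j}\le\mu_n^Cp$ for all $n$.*
- **(H2)** *For each $j$ and $g_0\in G$ there are a neighbourhood $U$ of $g_0$ and a constant $C$ with $q_{n,j}\circ\operatorname{Ad}(g)\le\mu_n^Cq_{n,j}$ for all $n$ and $g\in U$.*
- **(H3)** *For each $s\ge1$ there is $C$ with $\|\varphi_n\|_{n,s}\le\mu_n^C$ for all $n$.*
- **(H4)** *$\ell(g)<\infty$ for every $g\in G$.*
- **(H5)** *Every identity neighbourhood contains an element $g$ with $\varphi_n(g)=n$ for some $n$.*

*Then there are a Lie group $H$, diffeomorphic to $A\times G$ for a complete locally convex space $A$, and a discontinuous homomorphism $f\colon G\to H$ with the following property. If $\iota$ is a smooth map from a manifold to $G$ and $\ell\circ\iota$ is locally bounded, then $f\circ\iota$ is smooth.*

The proof takes six steps.

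### Step 1. A nil algebra

By Golod's theorem [Go], there is an infinite-dimensional graded associative real algebra $J=\bigoplus_{d\ge1}J_d$, generated by finitely many elements of $J_1$, in which every element is nilpotent. (One may take the complex algebra used in [HS], regarded as a real algebra.)

Give $J$ the quotient of the $\ell^1$-norm of the free algebra on these generators. This norm is submultiplicative. Since $J_n\neq0$ for all $n$, we can choose generators $e_{n,1},\dots,e_{n,n}$ with
$$e_{n,1}\cdots e_{n,n}\ne0.$$

The finite-dimensional space $J_{\le D}=J_1\oplus\dots\oplus J_D$ is the union of the algebraic sets $\{a:a^\nu=0\}$. By Baire's theorem one of them has an interior point, and so equals $J_{\le D}$. Hence there is a non-decreasing function $\nu$ with
$$a^{\nu(D)}=0\qquad(a\in J_{\le D}).\tag{1}$$

### Step 2. An algebra of functions

Whenever the norms on the right are finite, we have
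$$\|hh'\|_{n,s}\le\sum_{t=0}^s\binom st\|h\|_{n,t}\|h'\|_{n,s-t},\tag{2}$$
$$\|L_\xi h\|_{n,s}\le\mu_n^Cp(\xi)\|h\|_{n,s+1},\qquad \|R_gh\|_{n,s}\le\mu_n^C\|h\|_{n,s}.\tag{3}$$
Here $C$ and $p$ depend on $s$, and the last estimate is locally uniform in $g$.

Inequality (2) follows from Leibniz's rule. Indeed, the $l$-th letter of a subword of $\xi_1\cdots\xi_s$ is some $\xi_j$ with $j\ge l$, and $q_{n,l}\le q_{n,j}$. The estimates (3) follow from (H1), (H2) and the identity $L_\xi R_g=R_gL_{\operatorname{Ad}(g^{-1})\xi}$.

Let $A_d$ be the space of sequences $h=(h_n)_{n\in\mathbb N}$ in $C^\infty(G,J_d)$ for which all the norms
$$|h|_m=\sum_{s=0}^m\frac1{s!}\sup_n\mu_n^m\|h_n\|_{n,s}\qquad(m\in\mathbb N_0)$$
are finite. By (2), pointwise multiplication $A_d\times A_e\to A_{d+e}$ satisfies $|hh'|_m\le|h|_m|h'|_m$.

Each $A_d$ is complete. Along a Cauchy sequence, for fixed $n$, the functions $(x,\xi_1,\dots,\xi_s)\mapsto L_{\xi_1}\cdots L_{\xi_s}h_n(x)$ converge locally uniformly to continuous functions $T_s$, multilinear in the $\xi_j$. Integration along segments in charts shows that the $x$-derivative of $T_s$ is given by $T_{s+1}$. Thus all $T_s$ are smooth, and the functions $T_0$ form the required limit.

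Let $A=\bigoplus_{d\ge1}A_d$ be the algebraic direct sum, and write $a^{(d)}$ for the components of $a\in A$. Give $A$ the topology defined by the norms
$$|a|_{m,w}=\sum_dw(d)\,|a^{(d)}|_m,$$
where $w$ ranges over all non-decreasing functions $\mathbb N\to[1,\infty)$.

A Cauchy net in $A$ converges componentwise, and then in all these norms, to a family $(a^{(d)})$ with $\sum_dw(d)|a^{(d)}|_0<\infty$ for every $w$. Such a family has finite support. So $A$ is complete.

Multiplication is continuous, because
$$|ab|_{m,w}\le|a|_{m,w'}|b|_{m,w'}\quad\text{for }w'(d)=w(2d).\tag{4}$$
By (3), for each $m$ and $g_0\in G$ there are $m'$, a continuous seminorm $p$ and a neighbourhood $U$ of $g_0$ such that
$$|L_\xi a|_{m,w}\le p(\xi)|a|_{m',w},\qquad|R_ga|_{m,w}\le|a|_{m',w}\quad(g\in U).\tag{5}$$

### Step 3. The Lie group $1+A$

By (1), every $a\in A$ is nilpotent. So $1+A$ is a group, where $1$ is an adjoined unit.

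Suppose that $|a|_{m,1}\le\frac12$. Put $s_D=-(a^{(1)}+\dots+a^{(D)})$ and $s_0=0$. Then
$$(1+a)^{-1}-1=\sum_{D\ge1}\sum_{k\ge1}(s_D^k-s_{D-1}^k).$$
By (1), the inner terms vanish for $k\ge\nu(D)$. Hence the $D$-th inner sum involves only degrees at most $D\nu(D)$. Telescoping gives
$$|s_D^k-s_{D-1}^k|_{m,1}\le k2^{1-k}|a^{(D)}|_m.$$
Since $\sum_kk2^{1-k}=4$, we obtain
$$|(1+a)^{-1}-1|_{m,w}\le4|a|_{m,w''},\qquad\text{where } w''(D)=w(D\nu(D)).$$

Thus inversion is continuous at $1$, and therefore everywhere. The identity $(u+tv)^{-1}-u^{-1}=-t(u+tv)^{-1}vu^{-1}$ shows that it is $C^1$, with derivative $-u^{-1}vu^{-1}$. By induction it is smooth. So $1+A$ is a Lie group.

### Step 4. Smoothness of right translation

**Lemma 2.2.** *Let $V$ be an open subset of a locally convex space $E$, and let $u\colon V\to A$ and $u'\colon V\times E\to A$ be maps. Suppose that each function $(t,x)\mapsto u(y+tv)^{(d)}_n(x)$ is smooth, with $t$-derivative $u'(y+tv,v)^{(d)}_n(x)$.*

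*Suppose also that for each $(m,w)$, every point of $V$ has a neighbourhood on which $|u'(y,v)|_{m,w}\le p(v)$ for some continuous seminorm $p$. Then $u$ is continuous. If moreover $u'$ is continuous, then $u$ is $C^1$ and $du=u'$.*

*Proof.* The norm $|\cdot|_{m,w}$ is a supremum of finite linear combinations of functionals $a\mapsto\lambda(L_{\xi_1}\cdots L_{\xi_s}a^{(d)}_n(x))$, with $\lambda\in J_d^*$. These functionals commute with the $t$-derivative. For segments in $V$ and any $a\in A$, the mean value theorem therefore gives
$$|u(y+tv)-u(y)-ta|_{m,w}\le|t|\sup_{0\le\tau\le1}|u'(y+\tau tv,v)-a|_{m,w}.$$
Take $a=0$ for the first assertion, and $a=u'(y,v)$ for the second. ∎

For a smooth map $\iota\colon V\to G$, let $\omega(y,v)=\iota(y)^{-1}\cdot T\iota(y,v)\in\mathfrak g$. This map is smooth, and linear in $v$. So for each continuous seminorm $p$ on $\mathfrak g$, the quantity $p(\omega(y,v))$ is bounded, locally in $y$, by a continuous seminorm of $v$.

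Take $\iota$ to be the inverse of a chart, and put $u(y,a)=R_{\iota(y)}a$. Its pointwise derivative is
$$u'((y,a),(v,b))=u\big(y,\,L_{\omega(y,v)}a+b\big).$$
By (5) and Lemma 2.2, $u$ is continuous. The bilinear map $(\xi,a)\mapsto L_\xi a$ is continuous by (5), so $u'$ is continuous and $u$ is $C^1$. The same formula shows that if $u$ is $C^k$, then it is $C^{k+1}$.

Hence $G$ acts smoothly on $1+A$ by automorphisms. We obtain the Lie group
$$H=(1+A)\rtimes G,\qquad(a,g)(a',g')=(a\,R_ga',\,gg').$$

### Step 5. The cocycle

Put $\eta_n=\mu_n^{-n}$. Then $\sup_n\eta_n\mu_n^C<\infty$ for every $C$. Define smooth paths in $1+J$ by
$$\gamma_n(t)=\big(1+\eta_n\chi(t)e_{n,1}\big)\big(1+\eta_n\chi(t-1)e_{n,2}\big)\cdots\big(1+\eta_n\chi(t-n+1)e_{n,n}\big),$$
and let $\Gamma_n(t,t')=\gamma_n(t)^{-1}\gamma_n(t')-1$.

Fix $N\in\mathbb N$. If $|t-t'|\le N$, then $t$ and $t'$ lie in an interval $(k,k+N+2)$ with $k\in\mathbb Z$. On this interval, the factors of $\gamma_n$ with index at most $k$ are constant, and they cancel in $\Gamma_n$. The factors with index greater than $k+N+2$ equal $1$. Each remaining factor, and its inverse, is a polynomial of degree less than $\nu(1)$ in the corresponding element $\eta_n\chi(\cdot)e_{n,j}$, with constant term $1$ and coefficients in $\{0,\pm1\}$. Consequently:

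> $(*)$ Near the strip $|t-t'|\le N$, all $\Gamma_n$ take values in one space $J_{\le D}$, with $D$ depending only on $N$. On the strip, each partial derivative of $\Gamma_n$, including that of order zero, is bounded by $C\eta_n$. Here $C$ depends only on $N$ and the order.

Let $b_n=\gamma_n\circ\varphi_n$, and define
$$c(g)_n=b_n^{-1}\,R_gb_n=1+\Gamma_n(\varphi_n,R_g\varphi_n).$$
By the chain rule, $L_{\xi_1}\cdots L_{\xi_s}(c(g)_n-1)$ is a finite sum. Each term is a partial derivative of $\Gamma_n$, multiplied by derivatives of $\varphi_n$ and $R_g\varphi_n$ along non-empty subwords of $\xi_1\cdots\xi_s$. So $(*)$, (H3) and (3) give
$$\|c(g)_n-1\|_{n,s}\le\eta_n\mu_n^C,\tag{6}$$
uniformly for those $g$ near a given point which satisfy $\ell(g)\le N$. For these $g$ the degrees are also uniformly bounded.

By (H4), $c(g)\in1+A$ for every $g$. The definition gives $c(gg')=c(g)\,R_gc(g')$. Hence
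$$f(g)=(c(g),g)$$
is a homomorphism $G\to H$.

### Step 6. The properties of $f$

*Smoothness.* For $\xi\in\mathfrak g$ put
$$\theta(\xi)_n=b_n^{-1}L_\xi b_n=(\partial_2\Gamma_n)(\varphi_n,\varphi_n)\,L_\xi\varphi_n.$$
By $(*)$, (H3), (2) and (3), these functions have uniformly bounded degree. For each $s$ they satisfy $\|\theta(\xi)_n\|_{n,s}\le\eta_n\mu_n^Cp(\xi)$, with $p$ a continuous seminorm. So $\theta\colon\mathfrak g\to A$ is a continuous linear map.

Let $\iota$ be smooth, with $\ell\circ\iota$ locally bounded. We may assume that its domain is an open subset $V$ of a locally convex space. Put $u=c\circ\iota-1$. By (6) and the degree bound, each function $|u|_{m,w}$ is locally bounded. The pointwise derivative of $u$ is
$$u'(y,v)=(1+u(y))\,R_{\iota(y)}\theta(\omega(y,v)).$$
By (4), (5) and Lemma 2.2, $u$ is continuous. Then $u'$ is continuous, so $u$ is $C^1$. The formula for $u'$ and Step 4 show inductively that $u$ is smooth. Hence $f\circ\iota$ is smooth.

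*Discontinuity.* Let $z_n=\eta_n^ne_{n,1}\cdots e_{n,n}\neq0$, and choose $w$ with $w(n)|z_n|\ge1$ for all $n$. If $\varphi_n(g)=n$, then
$$c(g)_n(1)=\gamma_n(0)^{-1}\gamma_n(n)=(1+\eta_ne_{n,1})\cdots(1+\eta_ne_{n,n}).$$
The component of degree $n$ is $z_n$, so $|c(g)-1|_{0,w}\ge1$. By (H5), every identity neighbourhood contains such an element $g$. Thus $f$ is discontinuous. This proves Proposition 2.1. ∎

## 3. Uncountably many factors

The weak direct product $\bigoplus_{i\in I}G_i$ is modelled on the locally convex direct sum $\bigoplus_i\mathfrak g_i$. It has a chart $\kappa=\bigoplus_i\kappa_i$ built from charts with $\kappa_i(1)=0$. We use the following result [G4, Prop. 7.1], valid for any index set.

> **(S)** If $h_i\colon V_i\to E_i'$ are smooth maps on open $0$-neighbourhoods $V_i\subseteq E_i$ with $h_i(0)=0$, then $\bigoplus V_i$ is open in $\bigoplus E_i$, and $\bigoplus h_i\colon\bigoplus V_i\to\bigoplus E_i'$ is smooth.

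In particular, $g\mapsto\sum_ih_i(g_i)$ is smooth on $\bigoplus G_i$ whenever the $h_i\colon G_i\to\mathbb R$ are smooth and $h_i(1)=0$ for all but finitely many $i$. Near $1$ this follows from (S), and elsewhere by translation.

**Lemma 3.1.** *Let $I$ be uncountable, and let $u_i\colon G_i\to\mathbb R$ be smooth with $u_i(1)=0$ and $du_i(1)\ne0$. Then the functions*
$$\varphi_n(g)=\sum_{i\in I}\chi(n^2u_i(g_i))$$
*on $\bigoplus_iG_i$ satisfy* (H5).

*Proof.* Choose $\xi_i$ such that $t\mapsto u_i(\kappa_i^{-1}(t\xi_i))$ has derivative $2$ at $0$. A given identity neighbourhood contains $\kappa^{-1}(B)$ for some convex $0$-neighbourhood $B$ in the range of $\kappa$. For each $i$, all large $n$ satisfy
$$\xi_i/n\in B\quad\text{and}\quad u_i(\kappa_i^{-1}(\xi_i/n^2))\ge1/n^2.$$
Since $I$ is uncountable, some $n$ works for infinitely many $i$. Choose $n$ of these indices, $i_1,\dots,i_n$. By convexity, $\xi=n^{-2}(\xi_{i_1}+\dots+\xi_{i_n})$ lies in $B$, and $\varphi_n(\kappa^{-1}(\xi))=n$. ∎

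In the rest of this section $\mu_n=n+1$, and the seminorms $q_{n,j}=q_j$ do not depend on $n$.

**Proposition 3.2.** *Let $G=\bigoplus_{i\in I}G_i$ with $I$ uncountable. Suppose there are smooth homomorphisms $\pi_i\colon G_i\to F_i$ to finite-dimensional Lie groups, with non-zero differentials $d\pi_i$ at $1$. Then Proposition 2.1 applies, with $\ell(g)\le\#\{i:g_i\ne1\}$.*

*Proof.* Choose $v_i\in C_c^\infty(F_i,\mathbb R)$ such that $u_i=v_i\circ\pi_i$ is as in Lemma 3.1, and take the functions $\varphi_n$ from that lemma. They are smooth and satisfy (H5). The bound on $\ell$, and hence (H4), follows from $0\le\chi\le1$.

Fix norms on the Lie algebras of the $F_i$. Since $v_i$ has compact support, there are constants $1\le c_{i,1}\le c_{i,2}\le\cdots$ with
$$|L_{\zeta_1}\cdots L_{\zeta_s}\chi(n^2v_i)|\le c_{i,s}n^{2s}|\zeta_1|\cdots|\zeta_s|\quad\text{on }F_i.$$
Put $q_j(\xi)=\sum_ic_{i,j}|d\pi_i(\xi_i)|$. These are continuous seminorms, and $\|\varphi_n\|_{n,s}\le n^{2s}$ for $s\ge1$. This gives (H1) and (H3).

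The set $U=\{g:\|\operatorname{Ad}(\pi_i(g_i))\|<2\text{ for all }i\}$ is an identity neighbourhood, and $q_j\circ\operatorname{Ad}(g)\le2q_j$ on $U$. For fixed $g_0$, the operator $\operatorname{Ad}(g_0)$ is bounded for $q_j$, since it acts non-trivially on only finitely many summands. Thus (H2) holds on $g_0U$. ∎

**Proof of Theorem B.** The countable case is [G1, Prop. 4.5]. In the uncountable case, apply Proposition 3.2 with $\pi_i=\mathrm{id}$. The function $\ell$ is bounded on each finite subproduct, so the discontinuous homomorphism $f$ is smooth there. ∎

Now let $(M_i)_{i\in I}$ be the connected components of $M$. Each is σ-compact, so $M$ is σ-compact exactly when $I$ is countable. The standard charts (see [G2, proof of Thm. C]) decompose over the components. They identify $C^r_c(M,F)$ with $\bigoplus_iC^r_c(M_i,F)$. They also identify $\bigoplus_i\operatorname{Diff}_c(M_i)$ with an open subgroup of $\operatorname{Diff}_c(M)$. This subgroup may be proper, since compact components can be permuted.

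**Proposition 3.3.** *If $I$ is uncountable, then Proposition 2.1 applies to $G=\operatorname{Diff}_c(M)$, with $\ell$ bounded on each $G_K$.*

*Proof.* Choose points $o_i\in M_i$ and a function $v\in C^\infty(M,\mathbb R)$ such that $v|_{M_i}$ has compact support, $v(o_i)=0$ and $dv(o_i)\ne0$. Put
$$h_n=\chi(n^2v),\qquad\varphi_n(g)=\sum_ih_n(g^{-1}(o_i)).$$

For $x\in G$, each component $M_i$ contains exactly one point $p_i$ of the set $x^{-1}(\{o_k:k\in I\})$. Moreover $p_i=o_i$ for all but finitely many $i$. We have
$$\varphi_n(xg)=\sum_ih_n(g^{-1}(p_i)).\tag{7}$$
By the consequence of (S) noted above, this is a smooth function of $g\in\bigoplus_i\operatorname{Diff}_c(M_i)$. So $\varphi_n$ is smooth on $G$.

Formula (7) also shows that, for $g\in G_K$, the number $\ell(g)$ is at most the number of components meeting $K$. This gives (H4). Lemma 3.1, applied to the open subgroup with $u_i(g)=v(g^{-1}(o_i))$, gives (H5).

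The Lie algebra consists of the compactly supported vector fields. Differentiating (7) gives
$$L_{\xi_1}\cdots L_{\xi_s}\varphi_n(x)=(-1)^s\sum_i(\xi_1\cdots\xi_sh_n)(p_i).$$
Fix a Riemannian metric, and let $\|\xi\|_{C^j(M_i)}=\sup_{M_i}\max_{l\le j}|\nabla^l\xi|$. In $\xi_1\cdots\xi_sh_n$, the field $\xi_j$ is differentiated at most $j-1$ times. Hence there are constants $1\le c_{i,1}\le c_{i,2}\le\cdots$ with
$$|\xi_1\cdots\xi_sh_n|\le c_{i,s}n^{2s}\prod_{j=1}^s\|\xi_j\|_{C^j(M_i)}\quad\text{on }M_i.$$
The continuous seminorms $q_j(\xi)=\sum_ic_{i,j}\|\xi\|_{C^j(M_i)}$ therefore satisfy (H1) and (H3).

It remains to check (H2). We have $\operatorname{Ad}(g)\xi=g_*\xi$. The $j$-jet of $g_*\xi$ at $g(p)$ is the image of the $j$-jet of $\xi$ at $p$ under a linear operator. This operator depends continuously on the $(j+1)$-jet of $g$ at $p$. Requiring its norm to be less than $2$ for all $p\in M_i$ defines a Whitney-open, hence open, identity neighbourhood $U_i\subseteq\operatorname{Diff}_c(M_i)$. On $U=\bigoplus_iU_i$ we have $q_j\circ\operatorname{Ad}(g)\le2q_j$.

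For a fixed $g_0\in G$, these operator norms are bounded on $M$, and $g_0$ moves only finitely many components. So $\operatorname{Ad}(g_0)$ is bounded for $q_j$, and (H2) holds on $g_0U$. ∎

## 4. Proof of Theorem A

If $M$ is compact, then $G=G_M$ and there is nothing to prove.

Suppose that $M$ is not σ-compact. For $\operatorname{Diff}_c(M)$, use Proposition 3.3. For $C^r_c(M,F)$, use Proposition 3.2 with $\pi_i$ the evaluation at a point of $M_i$. In both cases $\ell$ is bounded on each $G_K$. We obtain a discontinuous homomorphism $f\colon G\to H$ which is smooth on each $G_K$. It refutes the direct limit property in all four categories. The model space $A\times\mathfrak g$ of $H$ is complete, because $\mathfrak g$ is a direct sum of complete spaces.

Finally, let $M$ be σ-compact and non-compact. By item 1 of the introduction, it remains only to construct, for $r<\infty$, a discontinuous function on $G=C^r_c(M,F)$ which is smooth on each $G_K$.

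Take a closed coordinate ball $K_0\subseteq M$ and interior points $x_j\to x_0$, with $x_0$ interior and $x_j\neq x_0$. For a $C^r$-function $v$ on $M$ put
$$\lambda_j(v)=\partial_1^rv(x_j)-\partial_1^rv(x_0),\qquad T_n(v)=\sum_{j\ge1}j\,\chi(n\lambda_j(v)-1).$$
On each Banach space $C^r_K(M,\mathbb R)$, the functionals $\lambda_j$ are uniformly bounded and tend to $0$ pointwise. So the sum defining $T_n$ is locally finite there, and $T_n$ is smooth on $C^r_K(M,\mathbb R)$.

Choose distinct points $p_n\in M\setminus K_0$ which eventually leave every compact set. Choose a chart $\kappa$ of $F$ with $\kappa(1)=0$, a vector $e\neq0$, and $u\in C^\infty(F,\mathbb R)$ with $u(\kappa^{-1}(te))=t$ for small $t$. Define
$$\Phi(\gamma)=\sum_nu(\gamma(p_n))\,T_n(u\circ\gamma)\qquad(\gamma\in G).$$
On $G_K$ this is a finite sum. The map $G_K\to C^r_K(M,\mathbb R)$, $\gamma\mapsto u\circ\gamma$, is smooth [G5, Prop. 3.20]. So $\Phi|_{G_K}$ is smooth.

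For $v$ near $0$ in $C^r_c(M,\mathbb R)$, the element $\kappa^{-1}\circ(ve)$ of $G$ depends continuously on $v$. If $\Phi$ were continuous, then
$$\Phi_0(v)=\sum_nv(p_n)T_n(v)$$
would therefore be bounded on some convex $0$-neighbourhood $B$.

Take a smooth compactly supported function $\psi$ with $\partial_1^r\psi(0)=1$. Set $v_j(x)=\varepsilon_j^r\psi((x-x_j)/\varepsilon_j)$, with $\varepsilon_j\in(0,1]$ so small that $v_j$ is supported in $K_0\setminus\{x_0\}$. The sequence $(v_j)$ is bounded in $C^r_{K_0}(M,\mathbb R)$, and $\lambda_j(v_j)=1$. Hence there is $n$ with $4v_j/n\in B$ for all $j$.

Choose $v_0\in\frac12B$ with $v_0(p_n)>0$ which vanishes on $K_0$ and at all other $p_k$. Then $v_0+2v_j/n\in B$, while
$$\Phi_0(v_0+2v_j/n)=v_0(p_n)\,T_n(2v_j/n)\ge j\,v_0(p_n)\longrightarrow\infty.$$
So $\Phi$ is discontinuous. ∎

## 5. Proof of Theorem C

### A chart straightening two subgroups

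Let $S$ be the universal covering group of $\mathrm{SL}_2(\mathbb R)$. Let $\operatorname{rot}(\vartheta)$ be the one-parameter group lifting the rotations. The Iwasawa decomposition
$$\operatorname{rot}(\vartheta)\begin{pmatrix}1&y\\0&1\end{pmatrix}\begin{pmatrix}e^\alpha&0\\0&e^{-\alpha}\end{pmatrix},$$
with the matrix factors lifted as one-parameter groups, gives global coordinates $(\vartheta,y,\alpha)\in\mathbb R^3$ on $S$.

Let $S_1$ be the subgroup $\{\vartheta=0\}$. Let $S_2$ be the one-parameter group lifting $\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$. Its points have coordinates $(\arctan t,\,t,\,\frac12\log(1+t^2))$. The function $y/\arctan y$ is smooth and positive, so
$$z=\frac{\vartheta y}{\arctan y},\qquad x=\Big(\alpha-\tfrac12\log(1+y^2),\ z-y\Big)$$
are also global coordinates. From now on we identify $S$ with the set of points $\zeta=(x,z)\in\mathbb R^2\times\mathbb R$, and use maximum norms. The identity is $0$, and
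$$S_1=\{z=0\},\qquad S_2=\{x=0\}.$$

Write $\Lambda(\zeta,\zeta')=\zeta\zeta'^{-1}$. Since $S_2$ is a subgroup, Hadamard's lemma gives smooth matrix-valued functions $\Theta$ and $\Theta'$ with
$$\text{$x$-component of }\Lambda(\zeta,\zeta')=\Theta(\zeta,\zeta')\binom{x}{x'},\qquad(x,z)(0,z)^{-1}=\Theta'(x,z)\,x.\tag{8}$$

The action on the circle of rays in $\mathbb R^2$ lifts to an action of $S$ on $\mathbb R$. It commutes with translation by $2\pi$, and $\operatorname{rot}(\vartheta)$ acts as translation by $\vartheta$. Put
$$\psi(\zeta)=\zeta^{-1}\cdot0,\qquad\Delta(\zeta)=\max_{t\in\mathbb R}|\zeta^{-1}\cdot t-t|.$$
The function $\Delta$ is continuous and subadditive, and $|\psi(\zeta'\zeta)-\psi(\zeta')|\le\Delta(\zeta)$. The group $S_1$ fixes $\pi\mathbb Z$ pointwise, and $S_2$ fixes $\frac\pi2+\pi\mathbb Z$ pointwise. Hence
$$\Delta\le\pi\text{ on }S_1\cup S_2,\qquad\text{whereas }\psi(\operatorname{rot}(-n))=n.\tag{9}$$
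All left-invariant derivatives of $\psi$ of positive order are bounded, because the Lie algebra acts on $\mathbb R$ by periodic vector fields.

### Sequence spaces

Let $\mathcal D=\{h_1,h_2,\dots\}$ consist of the entries of $\Lambda$, $\Theta$, $\Theta'$ and $\operatorname{Ad}$, together with all their partial derivatives. For $t\ge1$ put
$$\Omega(t)=t+\sum_{l\le t}\max_{|y|\le t}|h_l(y)|.$$

Choose $a_n\ge\max(n+1,|\operatorname{rot}(-n)|)$. Define $\rho_j(n)=a_n$ for $j\ge n$, and recursively
$$\rho_j(n)=\rho_{j+1}(n)\,\Omega(\rho_{j+1}(n))\qquad(0\le j<n).$$
For $n>j$ we then have $\rho_j(n)\ge\rho_{j+1}(n)^2\ge a_n\rho_{j+1}(n)$. Put $\mu_n=\rho_0(n)$, and consider the Fréchet spaces
$$\mathcal O=\Big\{t\in\mathbb R^{\mathbb N}:|t|_j:=\sup_n\frac{|t_n|}{\rho_j(n)}<\infty\text{ for all }j\ge0\Big\},$$
$$\mathcal S=\Big\{t\in\mathbb R^{\mathbb N}:\sup_n\mu_n^j|t_n|<\infty\text{ for all }j\ge0\Big\}.$$
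The inclusions $\mathcal S\subseteq\ell^\infty\subseteq\mathcal O$ are continuous. So are the termwise products $\mathcal O\times\mathcal O\to\mathcal O$ and $\mathcal O\times\mathcal S\to\mathcal S$.

**Lemma 5.1.** *Each $h\in\mathcal D$, a function of $e$ variables say, acts termwise as a smooth map $h_*\colon\mathcal O^e\to\mathcal O$.*

*Proof.* Fix $t\in\mathcal O^e$ and $j$. For large $n$ we have $|t_n|\le|t|_{j+2}\,\rho_{j+2}(n)\le\frac12\rho_{j+1}(n)$. So if $|t'-t|_{j+1}\le\frac12$, then $|t'_n|\le\rho_{j+1}(n)$ for these $n$.

It follows that $h$ and its first partial derivatives at $t'_n$ are bounded by $C\,\Omega(\rho_{j+1}(n))$, for all $n$ and all such $t'$. By the definition of $\rho_j$, we get $|h_*(t)|_j<\infty$ and
$$|h_*(t')-h_*(t)|_j\le C'|t'-t|_{j+1}.$$
So every $h_*$ is well defined and continuous.

The difference quotient $\varepsilon^{-1}(h_*(t+\varepsilon v)-h_*(t))$ equals $\int_0^1\sum_i(\partial_ih)_*(t+\tau\varepsilon v)\,v^i\,d\tau$, where $v=(v^1,\dots,v^e)$. Hence $dh_*(t,v)=\sum_i(\partial_ih)_*(t)\,v^i$. Smoothness follows by induction. ∎

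### The group

Partition $\mathbb N$ into infinite sets $N_1,N_2,\dots$. Let $\mathcal O_k\subseteq\mathcal O$ and $\mathcal S_k\subseteq\mathcal S$ be the closed subspaces of sequences supported in $N_k$. By Lemma 5.1 and (8), the termwise operations of $S$ make
$$P_k=\mathcal O_k^2\times\mathcal O_k\qquad\text{and}\qquad Q_k=\mathcal S_k^2\times\mathcal O_k$$
Fréchet–Lie groups.

Let $G$ be the algebraic direct sum of the $Q_k$, viewed as a group of sequences $(g_n)$ in $S$. Give it the locally convex topology induced by the diagonal embedding
$$G\longrightarrow\Big(\bigoplus_kP_k\Big)\times\prod_kQ_k.$$
The image consists of the pairs whose $k$-th components agree for all $k$. It is a closed vector subspace, so $G$ is complete. The termwise map $\Lambda$ is smooth on $\prod Q_k$, and on $\bigoplus P_k$ by (S). Its restriction to the closed subspace $G$ is therefore smooth, and $G$ is a Lie group.

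Separating the $x$- and $z$-coordinates gives a topological decomposition $G=X\times\bigoplus_k\mathcal O_k$. The second factor carries the direct sum topology, since this is finer than the product topology. Put
$$G_m=X\times\bigoplus_{k\le m}\mathcal O_k=\{g\in G:g_n\in S_1\text{ whenever }n\in N_k\text{ with }k>m\}.$$
These are closed vector subspaces and subgroups, and $G$ is their locally convex direct limit. So the identity map is a global direct limit chart.

### Verification of (H1)–(H5)

Take $q_{n,j}(\xi)=|\xi_n|$ and $\varphi_n(g)=\psi(g_n)$. The inclusion $G\to\mathcal O^3$ is continuous and $|\xi_n|\le\mu_n|\xi|_0$, which gives (H1). By Lemma 5.1, $\sup_n\|\operatorname{Ad}(g_n)\|/\mu_n$ is locally bounded in $g$, which gives (H2). The bounds on the derivatives of $\psi$ give (H3).

We have $\ell(g)\le\sup_n\Delta(g_n)$. Let $g\in G_m$, with $g_n=(x_n,z_n)$, and let $n\in N_k$. If $k>m$, then $\Delta(g_n)\le\pi$ by (9). If $k\le m$, then (8) and (9) give
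$$\Delta(g_n)\le\pi+\Delta(\Theta'(g_n)x_n).$$
The map $g\mapsto(\Theta'(g_n)x_n)_{n\in N_k}$ is continuous into $\mathcal S_k^3$, hence into the space of bounded sequences. Since $\Delta$ is bounded on bounded sets, $\ell$ is finite and locally bounded on each $G_m$. In particular (H4) holds.

Every identity neighbourhood of $G$ contains a set $G\cap V\cap W$, where $V$ is a $0$-neighbourhood in $\bigoplus P_k$ and $W$ is a $0$-neighbourhood in $\prod Q_k$ which restricts only finitely many factors. Fix an unrestricted index $k$. For $n\in N_k$, let $g^{[n]}$ have the entry $\operatorname{rot}(-n)$ in position $n$ and the identity elsewhere. Then $g^{[n]}\in W$, and
$$|g^{[n]}|_j\le a_n/\rho_j(n)\le1/a_n\qquad(n>j).$$
So $g^{[n]}\in V$ for large $n\in N_k$. By (9), $\varphi_n(g^{[n]})=n$, which gives (H5).

Proposition 2.1 now yields a discontinuous homomorphism from $G$ to a Lie group which is smooth on every $G_m$. ∎

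## 6. Proof of Theorem D

Write $\delta a=a'a^{-1}$ for the right logarithmic derivative of a curve, so that $\delta(ab)=\delta a+\operatorname{Ad}(a)\delta b$. Recall that $G_n$ is *$C^0$-regular* if every continuous curve $\xi\colon[0,1]\to\mathfrak g_n$ equals $\delta a$ for a unique $C^1$-curve $a$ with $a(0)=1$, and $a(1)$ depends smoothly on $\xi$ in the uniform topology.

Banach–Lie groups are $C^0$-regular. If all $G_n$ are Banach–Lie groups, let $O_n$ be the exponential image of the unit ball of $\mathfrak g_n$. This ball is bounded in $\mathfrak g_m$ for $m>n$, and $\operatorname{Ad}(\exp\xi)=e^{\operatorname{ad}\xi}$. So $\operatorname{Ad}(O_n)$ is equicontinuous on $\mathfrak g_m$ (cf. [G1, Prop. 11.11]). It therefore suffices to prove the general assertion. By the reduction theorem, we need only treat topological groups. We use the product set method of [G1, §11].

Let $f$ be a homomorphism from $G$ to a topological group which is continuous on each $G_n$. Given an identity neighbourhood $Y_0$ in the target, choose identity neighbourhoods $Y_n$ with $Y_nY_n\subseteq Y_{n-1}$. Choose symmetric identity neighbourhoods $W_n\subseteq O_n$ in $G_n$ with $f(W_n)\subseteq Y_n$. Then $f$ maps
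$$W=\bigcup_nW_1\cdots W_n$$
into $Y_0$. We show that $W$ is an identity neighbourhood in $G$.

By $C^0$-regularity and rescaling of time, there is an absolutely convex $0$-neighbourhood $C_n\subseteq\mathfrak g_n$ such that every $C^1$-curve $a\colon[0,1]\to G_n$ with $a(0)=1$ and $\delta a([0,1])\subseteq C_n$ stays in $W_n$. By equicontinuity, there are open convex $0$-neighbourhoods $B_n\subseteq\mathfrak g_n$ with
$$\operatorname{Ad}\big((W_1\cdots W_{n-1})^{-1}\big)B_n\subseteq C_n.\tag{10}$$
The set $B=\bigcup_n(B_1+\dots+B_n)$ is a $0$-neighbourhood in the locally convex direct limit $\mathfrak g$.

Let $\kappa\colon U\to V$ be the direct limit chart, and put $\gamma_x(t)=\kappa^{-1}(tx)$. The right Maurer–Cartan form is continuous. Hence $\delta\gamma_x([0,1])\subseteq B$ for all $x$ in some balanced $0$-neighbourhood $V'\subseteq V$. Fix $x\in V'$. By compactness, the segment $[0,1]x$ lies in some $V_n$. So $\gamma_x$ is a smooth curve in $G_n$.

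For each $t_0$, write $\delta\gamma_x(t_0)=b_1+\dots+b_N$ with $b_k\in B_k$ and $N\ge n$. For $t$ near $t_0$, we can add $\delta\gamma_x(t)-\delta\gamma_x(t_0)$ to $b_N$ without leaving the open set $B_N$. A finite partition of unity on $[0,1]$ then gives, for some $N\geq n$, continuous curves $\xi_k\colon[0,1]\to B_k\subseteq\mathfrak g_k$ with
$$\delta\gamma_x=\xi_1+\dots+\xi_N.$$

Let $\alpha_k$ be the curve in $G_k$ with $\alpha_k(0)=1$ and $\delta\alpha_k=\xi_1+\dots+\xi_k$, and let $\alpha_0=1$. Then
$$\delta(\alpha_{k-1}^{-1}\alpha_k)=\operatorname{Ad}(\alpha_{k-1}^{-1})\,\xi_k.$$
If $\alpha_{k-1}$ stays in $W_1\cdots W_{k-1}$, then (10) shows that $\alpha_{k-1}^{-1}\alpha_k$ stays in $W_k$. By induction, $\alpha_N$ stays in $W_1\cdots W_N$. By uniqueness $\alpha_N=\gamma_x$, so $\kappa^{-1}(x)\in W$.

Thus $\kappa^{-1}(V')\subseteq W$, and $f$ is continuous. ∎
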